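# Maximizing Influence in a Directed Ising Network: The Mean-Field Solution Is Nearly Optimal for the Exact Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Lynn and Lee posed the problem of maximizing the stationary magnetization of Glauber dynamics on a directed ferromagnetic network under a budget of external field, and they solved its mean-field (MF) approximation. We give a guarantee for the exact problem. Let $\delta$ bound the couplings, measured in units of temperature. We prove that, in a non-negative field, the MF magnetization of every node is an upper bound on the exact one. If $\delta$ is small and the field is at least $\eta\in[C\sqrt\delta\log(1/\delta),1]$, the relative error is $O(\delta/\eta^2)$, and this rate is optimal. The constants do not depend on the size, degrees or topology of the network, and the bounds hold at, above and below the critical temperature. We deduce a deterministic polynomial-time algorithm for the exact problem. Its approximation ratio tends to one as $\delta\to0$ whenever the background field is non-negative and the budget per node is much larger than $\sqrt\delta\log^2(1/\delta)$.

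## 1 Introduction

Ising influence maximization (IIM) asks how to divide a budget of external field among interacting individuals so as to maximize their total expected opinion in the long run. Lynn and Lee [1] defined the problem on weighted, directed networks and replaced its objective by the MF magnetization. Their main result is that this surrogate is concave when the network is strongly connected and has a stable non-negative steady-state, so that gradient ascent optimizes it. The quality of the resulting field for the true objective was assessed only numerically.

Later guarantees concern symmetric couplings, for which the stationary law is a Gibbs measure. Lynn and Lee [2] proved that exact gradient ascent is optimal conditionally on a concavity conjecture of Sylvester. For pinning a set of spins, the GHS inequality gives a $1-1/e$ approximation [2, 3], and Chen and Mossel [4] found a computational threshold on bounded-degree graphs. MF methods come with guarantees for symmetric treatment allocation [5], for symmetric models at high temperature [6], and for the free energy [7]. On a directed network the dynamics are not reversible and the stationary law has no general formula. The exact objective is also not concave, however weak the couplings (Section 3). We know of no earlier approximation guarantee for IIM in this setting.

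MF descriptions of related dynamics have been derived for random asymmetric couplings [8], for agents coupled through a common aggregate field [9], and for two-layer belief networks [10]. Here the network is arbitrary, the time horizon is infinite, and the MF equations may have many stable solutions, among which the stationary law must select.

Our contributions are the following.

1. We show that the MF magnetization bounds the exact magnetization from above on every directed ferromagnetic network (Section 3).
2. We prove two converse bounds at all temperatures. A uniform extra field of size $O(\sqrt\delta\log^2(1/\delta))$ closes the gap, and the relative error in a field of at least $\eta$ is $O(\delta/\eta^2)$ (Section 4).
3. We turn a solution of the MF problem into a provably near-optimal solution of the exact problem (Section 5).
4. We show that the rate $\delta/\eta^2$ and the scale $\sqrt\delta$ cannot be improved (Section 6).

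Complete proofs are in Appendices A and B.

## 2 The Ising influence maximization problem

We use the model of [1]. There are $n$ spins $\sigma_i\in\{\pm1\}$, a coupling matrix $J\ge0$ that need not be symmetric, and an interaction strength $\beta>0$. The external field is the sum of a background $b$ and a control $h$. Put
$$W=\beta J,\qquad \theta=\beta(b+h).$$
At each step a uniformly random node $i$ is resampled according to
$$P(\sigma_i=1)=\tfrac12\big(1+\tanh(\theta_i+(W\sigma)_i)\big).\tag{1}$$
This chain is irreducible and aperiodic. We write $\langle\cdot\rangle_\theta$ for its stationary expectation and $M(b+h)=\sum_i\langle\sigma_i\rangle_\theta$ for the magnetization. For a budget $H>0$, let $\mathcal F_H=\{h\ge0:\sum_ih_i=H\}$.

**Definition 1.** (*IIM* [1]) Find $h\in\mathcal F_H$ attaining $\mathrm{OPT}=\max_{h\in\mathcal F_H}M(b+h)$.

**Notation.** Vector inequalities are entrywise, and $\theta+t$ means that the scalar $t$ is added to every entry. The number $\delta>0$ is any upper bound on the entries of $W$. The symbols $c$, $C$ and $\delta_0$ denote positive universal constants, where $c$ and $C$ may change from line to line.

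### 2.1 The mean-field approximation

The MF map is $f(m)=\tanh(\theta+Wm)$, and its fixed points are the MF steady-states. Since $f$ is monotone on $[-1,1]^n$, the Knaster–Tarski theorem gives a greatest steady-state $m^*(\theta)$, which dominates every $m$ with $m\le f(m)$. The objective of [1] is therefore $M^{MF}(b+h)=\sum_im_i^*(\theta)$.

**Definition 2.** (*MF-IIM* [1]) Find $h\in\mathcal F_H$ attaining $\mathrm{OPT}^{MF}=\max_{h\in\mathcal F_H}M^{MF}(b+h)$.

## 3 The structure of the exact magnetization

The concavity of $M^{MF}$ does not pass to $M$. Take three nodes whose only couplings are $W_{31}=W_{32}=\delta$. Spins 1 and 2 are independent, so $M$ is affine in each of $\tanh\theta_1$ and $\tanh\theta_2$. At $\theta_1=\theta_2=0$ and $\theta_3>0$, we get $\partial_1^2M=\partial_2^2M=0$ and
$$\partial_1\partial_2M=\tfrac14\big[\tanh(\theta_3+2\delta)+\tanh(\theta_3-2\delta)-2\tanh\theta_3\big]<0 .$$
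By continuity, $M$ is strictly convex in the budget-preserving direction $(1,-1,0)$ at nearby positive fields.

We therefore compare $M$ with $M^{MF}$ directly. One direction needs no assumption on the size of the couplings. For Gibbs measures it is Thompson's classical bound [11].

**Theorem 3.** *If $\theta\ge0$, then $0\le\langle\sigma_i\rangle_\theta\le m_i^*(\theta)$ for every node $i$.*

*Proof sketch.* By monotonicity and spin-flip symmetry, the local field $Y$ at a node stochastically dominates $-Y$. This implies $\mathbb E\tanh Y\le\tanh\mathbb EY$, which we iterate along the sequence of updates.

## 4 Sufficient conditions for the mean-field approximation to be accurate

Some field is needed for a converse. At zero field the exact magnetization vanishes by symmetry, while $m^*$ may be close to one. We show that a very small field is enough when the individual ties are weak.

**Theorem 4.** *Let $\delta\le\delta_0$ and $t_\delta=C\sqrt\delta\log^2(1/\delta)$. For every $\theta\ge0$ and every node $i$,*
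$$\langle\sigma_i\rangle_{\theta+t_\delta}\ \ge\ (1-3\delta)\,m_i^*(\theta).$$

*Proof sketch.* We generate the updates from independent logistic noise and consider the uniform field shift $\tau$ at which a given local field crosses a given level. Changing one noise variable moves $\tau$ by at most $2\delta$, regardless of what happens downstream. Raising all the noise variables by $u$ raises $\tau$ by at most $u$. Together these facts give a threshold of width $\sqrt\delta$, uniformly in time and in the network. Each local field is thereby trapped between its means at two nearby fields, and there $\tanh$ lies above a chord.

**Theorem 5.** *Let $\delta\le\delta_0$ and $C\sqrt\delta\log(1/\delta)\le\eta\le1$. If $\theta\ge\eta$, then for every node $i$,*
$$\Big(1-\frac{C\delta}{\eta^2}\Big)m_i^*(\theta)\ \le\ \langle\sigma_i\rangle_\theta\ \le\ m_i^*(\theta).$$

*Proof sketch.* If the relative error is at most $e$ at slightly smaller fields, the sharp threshold bounds the relative fluctuations of every local field by $O(e+\sqrt\delta/\eta)$. These fluctuations enter the MF equation only at second order, so the error estimate can be squared repeatedly.

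*Remark.* Neither theorem restricts the row sums or the spectral radius $\rho(W)$, and $n$ may be arbitrarily large compared with $1/\delta$. On an unweighted network $\delta=\beta$, which equals $1/\rho(J)$ at the MF critical point.

## 5 An approximation algorithm for the exact problem

Let $b\ge0$, and consider the program
$$\max_{h,m}\ \sum_im_i\quad\text{subject to}\quad h\in\mathcal F_H,\quad 0\le m\le\tanh\big(\beta(Jm+b+h)\big).\tag{2}$$
It is convex because $\tanh$ is concave on $[0,\infty)$. By Section 2.1 its value is $\mathrm{OPT}^{MF}$, whether or not the network is strongly connected.

> **Algorithm 1: An approximation to IIM**
>
> **Input:** $J\ge0$, $b\ge0$, $\beta$, budget $H$, accuracy $\epsilon\in(0,1)$.
>
> 1. Find a feasible point $(h^\circ,m^\circ)$ of (2) whose value is at least $(1-\epsilon)\mathrm{OPT}^{MF}$.
> 2. Set $\gamma=\min\{1,\ nt_\delta/(\beta H)\}$.
>
> **Output:** $\hat h=(1-\gamma)h^\circ+\gamma H/n$.

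**Theorem 6.** *Let $b\ge0$ and $\delta\le\delta_0$. Algorithm 1 is deterministic, runs in time polynomial in the input size and $\log(1/\epsilon)$, and satisfies*
$$M(b+\hat h)\ \ge\ \Big(1-\epsilon-3\delta-\frac{C\sqrt\delta\log^2(1/\delta)}{\beta H/n}\Big)\mathrm{OPT}.$$
*If moreover $\beta b\ge\eta$ with $\eta$ as in Theorem 5, then for every budget $H$,*
$$M(b+h^\circ)\ge(1-\epsilon-C\delta/\eta^2)\,\mathrm{OPT}.$$

*Proof sketch.* Theorem 3 gives $\mathrm{OPT}\le\mathrm{OPT}^{MF}$. Setting aside a fraction $\gamma$ of the budget costs at most a factor $1-\gamma$ in the MF objective, and it pays for the extra field in Theorem 4.

*Remark.* The guarantee uses only that $h^\circ$ is nearly optimal for MF-IIM. It therefore also applies to the output of the gradient ascent algorithm of [1].

## 6 Optimality of the bounds

**Theorem 7.** *For every $\delta\le\delta_0$ and $0<\eta\le1$, there are a network with $W_{ij}\in\{0,\delta\}$ and a uniform field $\theta\ge\eta$ such that*
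$$M\le\big(1-c\min\{1,\delta/\eta^2\}\big)M^{MF}.$$
*Moreover, Theorem 4 is false if $t_\delta$ is replaced by $c\sqrt\delta$.*

*Proof sketch.* A layer of $1/\delta$ independent spins produces a signal of order $\eta$ with noise of order $\sqrt\delta$. A second layer amplifies both by $1/\eta$. The third layer then sees a local field of order one whose variance is of order $\delta/\eta^2$, and the curvature of $\tanh$ turns this variance into a loss.

## 7 Conclusions

On directed networks with weak ties and a non-negative background field, solving the MF problem of [1] nearly solves the exact problem once the budget per node exceeds $\sqrt\delta$ by a sufficient polylogarithmic factor. The error rate of the MF approximation is determined up to a constant in the range of Theorem 5.

Several questions remain. We do not know whether the logarithms in Theorems 4 and 5 are necessary, and we have not optimized the constants. Theorem 7 limits the MF approximation but is not a computational lower bound. Strong ties and background fields of mixed sign are outside the scope of our guarantee.

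## Appendix A: Preliminaries

Throughout the appendices,
$$r=\sqrt\delta,\qquad k=\lceil4\log_2(1/\delta)\rceil,\qquad s=kr.$$
Thus $2^{-k}\le\delta^4$ when $\delta<1$. We take $\delta_0$ small enough that $2s\le1$ for $\delta\le\delta_0$.

For $z\ge0$, let $I(z)=\tanh z-z\operatorname{sech}^2z$, the intercept of the tangent to $\tanh$ at $z$. Since $I'(z)=2z\tanh z\operatorname{sech}^2z$, the function $I$ is increasing and $I(z)\ge c\min\{z^3,1\}$.

### A.1 Unrolling the dynamics

A *belief network* consists of finitely many ordered vertices, weights $w_{vu}\in[0,\delta]$ for $u<v$, and fields $\theta_v$. Let $\xi_v$ be independent with distribution function $F(z)=(1+\tanh z)/2$, and define
$$Y_v=\theta_v+\sum_{u<v}w_{vu}\sigma_u,\qquad \sigma_v=\begin{cases}+1&\text{if }Y_v\ge\xi_v,\\-1&\text{otherwise.}\end{cases}$$
By induction, $Y_v$ and $\sigma_v$ are non-decreasing in $\theta$ and non-increasing in $\xi$. Their means are
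$$x_v=\mathbb E\sigma_v=\mathbb E\tanh Y_v,\qquad y_v=\mathbb EY_v=\theta_v+(wx)_v.$$
The corresponding MF quantities are defined recursively by
$$m_v=\tanh\ell_v,\qquad \ell_v=\theta_v+(wm)_v.$$
When $v$ and $\theta$ are fixed, $Y(t)$ and $y(t)$ denote $Y_v$ and $y_v$ at the field $\theta+t$, and $Y=Y(0)$.

**Lemma 8.** *On $\{\theta\ge0\}$, each of $\ell$, $m$ and $m^*$ is a non-negative, non-decreasing function $\phi$ with $\phi(\lambda\theta)\ge\lambda\phi(\theta)$ for $\lambda\in[0,1]$. In particular, if $\theta\ge\eta>0$, then*
$$\phi(\theta+t)\le(1+t/\eta)\phi(\theta)\quad(t\ge0),\qquad \phi(\theta-t)\ge(1-t/\eta)\phi(\theta)\quad(0\le t\le\eta).$$

*Proof.* We have $\tanh(\lambda z)\ge\lambda\tanh z$ for $z\ge0$. The claims for $\ell$ and $m$ follow by induction on $v$. For $m^*$, use that it dominates every $m\le f(m)$. This applies to $0$, to the greatest steady-state at a smaller field, and to $\lambda m^*(\theta)$ at the field $\lambda\theta$. Finally, $\theta+t\le(1+t/\eta)\theta$ and $\theta-t\ge(1-t/\eta)\theta$. ∎

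Start the chain (1) from independent spins with means $\tanh\theta_i$, and condition on the first $T$ nodes selected for update. The result is a belief network with one vertex for each initial spin and one for each update. An update of node $i$ has field $\theta_i$ and receives weight $W_{ij}$ from the latest preceding vertex of each node $j$. Let $v(i,T)$ be the last vertex of node $i$.

**Lemma 9.** *As $T\to\infty$, the average of $x_{v(i,T)}$ over update sequences tends to $\langle\sigma_i\rangle_\theta$. If $\theta\ge0$, then $m_{v(i,T)}\le m_i^*(\theta)$. If $\theta>0$, then $m_{v(i,T)}\to m_i^*(\theta)$ almost surely.*

*Proof.* The first claim is convergence of a finite ergodic chain.

Let $\theta\ge0$. The vector $\mu=(m_{v(i,T)})_i$ starts at $f(0)\ge0$, and an update of node $i$ replaces $\mu_i$ by $f_i(\mu)$. The inequality $\mu\le f(\mu)$ holds initially and is preserved. Hence $\mu$ increases and stays below $m^*$. Almost surely every node is updated infinitely often, and then the limit $\bar\mu$ is a steady-state.

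If $\theta>0$, then $\lambda=\min_i\bar\mu_i/m_i^*$ lies in $(0,1]$. If $\lambda<1$, then for every $i$,
$$\bar\mu_i\ge\tanh\big(\theta_i+\lambda(Wm^*)_i\big)>\tanh\big(\lambda(\theta+Wm^*)_i\big)\ge\lambda m_i^*,$$
which contradicts the definition of $\lambda$. ∎

By bounded convergence, it suffices to prove our inequalities for belief networks, with constants that do not depend on the number of vertices.

### A.2 Reflection

**Lemma 10.** *If $\theta\ge0$, then $P(Y_v<-a)\le P(Y_v>a)$ for all $a\ge0$. Moreover, $0\le x_v\le m_v$ and $0\le y_v\le\ell_v$.*

*Proof.* Almost surely $Y_v(-\theta,-\xi)=-Y_v(\theta,\xi)$, and $-\xi$ has the same law as $\xi$. Since $Y_v(-\theta,\xi)\le Y_v(\theta,\xi)$, the first claim follows.

Thus $D(a)=P(Y_v>a)-P(Y_v<-a)$ takes values in $[0,1]$, and
$$y_v=\int_0^\infty D(a)\,da,\qquad x_v=\int_0^\infty D(a)\operatorname{sech}^2a\,da.$$
Because $\operatorname{sech}^2$ is decreasing on $[0,\infty)$, we get $0\le x_v\le\int_0^{y_v}\operatorname{sech}^2a\,da=\tanh y_v$. Induction on $v$ completes the proof. ∎

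### A.3 A sharp threshold in the field

The principle that small influences force a sharp threshold goes back to Russo [12], and the random location of a threshold is studied in [13]. We use the Efron–Stein inequality [14]: for a square-integrable function $G$ of independent variables, $\operatorname{Var}G\le\sum_u\mathbb E\operatorname{Var}_uG$, where $\operatorname{Var}_u$ is the variance in the $u$th variable alone.

**Lemma 11.** *Fix a belief network with arbitrary real fields, a vertex $v$ and a level $a\in\mathbb R$. Let $p(t)=P(Y(t)>a)$. For every $t\in\mathbb R$, every integer $j\ge1$ and $t'=t+jr$,*
$$p(t)\,(1-p(t'))\le2^{-j}\,p(t')\,(1-p(t)).$$

*Proof.* Let $\tau(\xi)=\inf\{t:Y_v(t;\xi)>a\}$. This is finite because $Y_v(t;\xi)-t$ is bounded and non-decreasing in $t$. We first establish two properties of $\tau$.

*(i) Changing one coordinate of $\xi$ changes $\tau$ by at most $2\delta$.* Suppose $\xi$ and $\xi'$ differ only at $u$. We claim that $Y_z(t+2\delta;\xi')\ge Y_z(t;\xi)$ for every vertex $z$. If this holds for all vertices before $z$, then each earlier spin other than $\sigma_u$ is at least as large in the first system as in the second. The difference of the local fields at $z$ is therefore at least $2\delta-2\delta=0$. This proves the claim, and (i) follows by symmetry.

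*(ii) $\tau$ is Lipschitz, with $\partial_u\tau\ge0$ and $\sum_u\partial_u\tau\le1$ almost everywhere.* The function $\tau$ is non-decreasing in $\xi$. For $q\ge0$, we have $Y_v(t+q;\xi+q)=Y_v(t;\xi)+q$, and hence $\tau(\xi+q)\le\tau(\xi)+q$. So $\tau$ is 1-Lipschitz in the supremum norm, and Rademacher's theorem gives (ii).

Next, let $\varphi:\mathbb R\to\mathbb R$ be non-decreasing and Lipschitz, with oscillation at most $\omega$. Since $F(1-F)=F'/2$,
$$\operatorname{Var}\varphi(\xi_u)=\iint\varphi'(z)\varphi'(z')F(z\wedge z')\big(1-F(z\vee z')\big)\,dz\,dz'\le\omega\int\varphi'F(1-F)=\frac\omega2\,\mathbb E\varphi'(\xi_u).$$
We apply this in each coordinate to $G=\min\{1,(\tau-t)_+/r\}$. By (i), we may take $\omega=2\delta/r$. Efron–Stein and (ii) give
$$\operatorname{Var}G\le\frac\delta r\,\mathbb E\sum_u\partial_uG\le\frac{\delta}{r^2}\,P(t<\tau<t+r)\le p(t+r)-p(t).$$
On the other hand,
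$$\operatorname{Var}G\ge P(G=0)\,P(G=1)\ge p(t)\,(1-p(t+r)).$$
Since $p(t+r)-p(t)=p(t+r)(1-p(t))-p(t)(1-p(t+r))$, this proves the case $j=1$.

For general $j$, the claim is trivial if $p(t)=0$ or $p(t')=1$. Otherwise the odds $p/(1-p)$ are finite and positive on $[t,t']$, and they at least double in each of the $j$ steps. ∎

**Corollary 12.** *In the setting of Lemma 11,*
$$\mathbb E\big(Y(t)-y(t')\big)_+\le2^{1-j}\big(y(t')-y(t)\big),\qquad \mathbb E\big(y(t)-Y(t')\big)_+\le2^{1-j}\big(y(t')-y(t)\big).$$

*Proof.* Lemma 11 rearranges to $(2^j-1)\,p(t)(1-p(t'))\le p(t')-p(t)$. Integrating over $a\in\mathbb R$ gives
$$\mathbb E\big(Y(t)-\tilde Y(t')\big)_+\le2^{1-j}\big(y(t')-y(t)\big),$$
where $\tilde Y$ is an independent copy of $Y$. Apply Jensen's inequality to either variable. ∎

### A.4 A first lower bound

**Lemma 13.** *Let $\delta\le\delta_0$, $2s\le\eta\le1$ and $\theta\ge\eta$. Then $x(\theta)\ge\lambda\,m(\theta+s)$, where $\lambda=\eta/(\eta+s)$.*

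*Proof.* We use induction on $v$. Write $\ell=\ell_v(\theta+s)$ and $m=\tanh\ell$, and note that $\ell>\eta$. Since $\theta_v\ge\lambda(\theta_v+s)$, the inductive hypothesis gives $y(0)\ge\lambda\ell$.

We first bound the two tails of $Y$. By Lemma 10, $y(0)\ge0$ and $y(s)\le\ell$, so Corollary 12 gives $\mathbb E(Y-\ell)_+\le2\delta^4\ell$. Since $\theta-\eta\ge0$, Lemma 10 also gives $P(Y(-\eta)\ge0)\ge1/2$. Applying Lemma 11 with $j=k$ and letting $a\uparrow0$ yields $P(Y(s-\eta)<0)\le\delta^4$. As $Y\ge Y(s-\eta)+\eta-s$, we obtain $P(Y<\eta/2)\le\delta^4$.

Next we bound $\tanh$ from below. Let $\alpha=\eta^3/25$ and $g(z)=\alpha+(1-\alpha)z/\ell$. Put $q=\tanh(\eta/2)$, so that $q\ge0.46\eta$. Since $\tanh(z)/z$ is decreasing,
$$\frac qm-\frac\eta{2\ell}=\frac qm\Big(1-\frac{\tanh\ell}{\ell}\cdot\frac{\eta}{2q}\Big)\ge q\Big(1-\frac{\tanh\eta}{2q}\Big)=\frac{q^3}{1+q^2}\ge\alpha.$$
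Thus the function $\tanh(z)/m-g(z)$, which is concave on $[0,\infty)$, is non-negative at $\eta/2$ and zero at $\ell$. It is therefore non-negative on $[\eta/2,\ell]$ and non-positive on $[\ell,\infty)$. We claim that for all real $z$,
$$\frac{\tanh z}{m}\ge g(z)-\frac{(z-\ell)_+}{\ell}-2\cdot\mathbf 1\{z<\eta/2\}.$$

- For $\eta/2\le z\le\ell$, this was just shown.
- For $z>\ell$, the left side is at least $1$ and the right side is at most $1$.
- For $-\ell\le z<\eta/2$, the left side is at least $-1$ and $g(z)\le1$.
- For $z<-\ell$, the left side is at least $-g(-z)=g(z)-2\alpha$.

Taking expectations gives $x_v/m\ge\lambda+\alpha(1-\lambda)-4\delta^4$. Finally, $\eta\ge2r$ and $1-\lambda\ge r/2$, so $\alpha(1-\lambda)\ge0.16\,\delta^2\ge4\delta^4$. ∎

## Appendix B: Proofs

### B.1 Theorem 3

*Proof (Theorem 3).* Combine Lemmas 9 and 10. ∎

### B.2 Theorem 4

*Proof (Theorem 4).* Fix a belief network with $\theta\ge0$. For $j\ge0$, put $\theta^j=\theta+(2+j)s$, and define vectors
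$$z^0=\tfrac23\,m(\theta^1),\qquad z^j=\tfrac{1-\delta}{2}\big(z^{j-1}+m(\theta^{j+1})\big)\quad(j\ge1).$$
Clearly $z^j\ge m(\theta^{j+1})/3$. We prove by induction on $j$ that
$$z^j\le\tanh(\theta^j+wz^j)\qquad\text{and}\qquad z^j\le x(\theta^j).\tag{3}$$
For $j=0$, the first inequality follows from $\theta^0\ge\frac23\theta^1$ and concavity. The second is Lemma 13 with $\eta=2s$.

Let $j\ge1$ and fix $v$. Write
$$a=\theta_v^{j-1}+(wz^{j-1})_v,\qquad \ell=\ell_v(\theta^{j+1}),\qquad m=\tanh\ell .$$
Since $\theta^j$ is the midpoint of $\theta^{j-1}$ and $\theta^{j+1}$,
$$\theta_v^j+(wz^j)_v\ge(1-\delta)\frac{a+\ell}2.\tag{4}$$
Concavity and $\tanh a\ge z_v^{j-1}$ now give the first inequality in (3).

For the second inequality we use a further induction on $v$. Let $Y(t)$ refer to the field $\theta^j+t$. The inductive hypothesis on $v$ shows that $y(0)$ is at least the right side of (4). The hypothesis for $j-1$ and Lemma 10 give $2s\le a\le y(-s)<y(s)\le\ell$. By Corollary 12,
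$$\mathbb E(a-Y)_+\le2\delta^4\ell,\qquad \mathbb E(Y-\ell)_+\le2\delta^4\ell .$$
We also have $a\ge\ell_v(\theta^j)/3$, because $\theta^{j-1}\ge\theta^j/3$ and $z^{j-1}\ge m(\theta^j)/3$. Since $\theta^j\ge3s$, Lemma 8 gives $\ell\le\frac43\ell_v(\theta^j)$. Hence $a\ge\ell/4$.

Let $g$ be the affine function that agrees with $\tanh$ at $a$ and $\ell$. Then $g(0)\ge I(a)\ge c\,\delta^{3/2}$, and the slope of $g$ lies in $[0,m/\ell]$. For $z<a$, concavity and oddness of $\tanh$ give
$$g(z)-\tanh z\le\tanh a-\tanh z\le2(a-z)\frac{\tanh a}{a}\le\frac{8m}{\ell}(a-z).$$
Consequently, for all real $z$,
$$\tanh z\ge g(z)-\frac m\ell(z-\ell)_+-\frac{8m}\ell(a-z)_+ .$$
Taking expectations, we find for $\delta\le\delta_0$ that
$$x_v(\theta^j)\ge g\Big((1-\delta)\frac{a+\ell}2\Big)-18\delta^4=(1-\delta)\frac{\tanh a+m}{2}+\delta g(0)-18\delta^4\ge z_v^j .$$
This proves (3).

The recursion for $z^j$ and the bound $m(\theta^{j+1})\ge m(\theta)$ give $z^j\ge(1-2^{-j}-2\delta)\,m(\theta)$. Taking $j=k$,
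$$x\big(\theta+(k+2)s\big)\ge(1-3\delta)\,m(\theta).$$
To pass to the chain (1), apply this at the strictly positive field $\theta+r$, and use Lemma 9 together with $m^*(\theta+r)\ge m^*(\theta)$. The total shift is $(k+2)s+r\le C\sqrt\delta\log^2(1/\delta)$, and increasing it further only increases the magnetizations. ∎

### B.3 Theorem 5

For $\eta>0$, let $\mathcal E(\eta)$ be the supremum of $1-x_v/m_v$ over all belief networks with weights at most $\delta$, all fields $\theta\ge\eta$ and all vertices $v$. The function $\mathcal E$ is non-increasing, and it takes values in $[0,1]$ by Lemma 10. Lemma 13 gives $\mathcal E(\eta)\le s/\eta$ for $2s\le\eta\le1$. The next lemma improves this bound.

**Lemma 14.** *There is a universal constant $C_1\ge1$ such that, for every integer $K\ge1$ with $Kr<\eta$,*
$$\mathcal E(\eta)\le C_1\Big(\frac{\delta}{\eta^2}+\mathcal E(\eta-Kr)^2+2^{-K}\Big).$$

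*Proof.* Let $e=\mathcal E(\eta-Kr)$ and $\Delta=e+r/\eta\le2$. Fix $\theta\ge\eta$ and $v$, and write $\ell=\ell_v(\theta)$, $m=\tanh\ell$ and $U=Y/\ell-1$.

*Fluctuations.* Lemmas 8 and 10 and the definition of $e$ give
$$y(jr)\le(1+jr/\eta)\,\ell\quad(j\ge0),\qquad y(-jr)\ge(1-e-jr/\eta)\,\ell\quad(0\le j\le K).$$
By Corollary 12,
$$\mathbb E(U-j\Delta)_+\le j2^{1-j}\Delta\quad(j\ge1),\qquad \mathbb E(-U-j\Delta)_+\le j2^{1-j}\Delta\quad(1\le j\le K).$$
In particular, $\mathbb EU_\pm\le2\Delta$. Splitting each of the following integrals at the multiples of $\Delta$, we get
$$\mathbb EU_+^2=2\int_0^\infty\mathbb E(U-u)_+\,du\le C\Delta^2,\qquad \mathbb EU_+^3=6\int_0^\infty u\,\mathbb E(U-u)_+\,du\le C\Delta^3,$$
$$\mathbb E\min\{U_-^2,1\}\le2\int_0^1\mathbb E(-U-u)_+\,du\le C\Delta^2+K2^{2-K}\Delta\le C(\Delta^2+2^{-K}).$$
Hence
$$\mathbb E\big[\min\{U^2,1\}+U_+^3\big]\le C(\Delta^2+2^{-K}).\tag{5}$$

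*Curvature.* Let $g$ be the tangent to $\tanh$ at $\ell$, so that $g(0)=I(\ell)$. For real $z$ and $u=z/\ell-1$, we claim that
$$g(z)-\tanh z\le C\,I(\ell)\big(\min\{u^2,1\}+u_+^3\big).\tag{6}$$
For $0\le z\le\ell/2$, the left side is at most $I(\ell)$. For $z<0$, it is at most $g(z)+g(-z)=2I(\ell)$. In both cases $|u|\ge1/2$, so (6) holds.

For $z\ge\ell/2$, use $|\tanh''\zeta|\le8\zeta\exp(-2\zeta)$ for $\zeta\ge0$. Taylor's theorem then bounds the left side of (6) by $4\ell^3\exp(-\ell)\,u^2(1+u_+)$. Since $\ell^3\exp(-\ell)\le CI(\ell)$, the claim follows.

*Induction.* By (5) and (6), there is a number $\alpha=C(\Delta^2+2^{-K})$, the same for every vertex, such that $x_v\ge g(y_v)-\alpha I(\ell)$. If $x_u\ge(1-\alpha)m_u$ for all $u<v$, then $y_v\ge(1-\alpha)\ell$, and so
$$x_v\ge g\big((1-\alpha)\ell\big)-\alpha I(\ell)=(1-\alpha)m .$$
Thus $\mathcal E(\eta)\le\alpha$, and $\Delta^2\le2e^2+2\delta/\eta^2$. ∎

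*Proof (Theorem 5).* For $j\ge0$, set
$$e_j=\frac{2^{-2^j}}{4C_1},\qquad K_j=\lceil\log_2e_j^{-2}\rceil,\qquad \eta_0=\frac\eta2,\qquad \eta_{j+1}=\eta_j+K_jr .$$
Then $e_{j+1}=4C_1e_j^2$ and $K_j\le C2^j$. If the constant in the hypothesis on $\eta$ is large enough, then $\eta_0\ge2s$ and $\mathcal E(\eta_0)\le s/\eta_0\le e_0$.

Whenever $\mathcal E(\eta_j)\le e_j$, Lemma 14 gives
$$\mathcal E(\eta_{j+1})\le C_1\big(\delta/\eta_0^2+2e_j^2\big).$$
Let $j^*$ be the first index with $e_j^2\le\delta/\eta_0^2$. By induction, $\mathcal E(\eta_j)\le e_j$ for all $j\le j^*$, and therefore $\mathcal E(\eta_{j^*+1})\le12C_1\delta/\eta^2$.

Since $\delta/\eta_0^2\ge\delta$, we have $2^{j^*}\le C\log(1/\delta)$. Hence $\eta_{j^*+1}\le\eta/2+Cr\log(1/\delta)\le\eta$, again for a large enough constant in the hypothesis. Thus $\mathcal E(\eta)\le12C_1\delta/\eta^2$. Lemma 9 and Theorem 3 complete the proof. ∎

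### B.4 Theorem 6

*Proof (Theorem 6).* The feasible set of (2) is bounded and convex, and its constraints and their gradients can be evaluated to any precision in polynomial time. It contains every $(h,m)$ with $h\in\mathcal F_H$, $h\ge H/(2n)$ and $0\le m\le\tanh(\beta H/(2n))$. So, within the hyperplane $\sum_ih_i=H$, it contains a ball whose radius has polynomial bit length. The value of (2) is at least $n\tanh(\beta H/n)$. The ellipsoid method [15] therefore performs step 1 in time polynomial in the input size and $\log(1/\epsilon)$.

Since $m^\circ\le m^*(\beta(b+h^\circ))$, Theorem 3 gives
$$M^{MF}(b+h^\circ)\ge(1-\epsilon)\,\mathrm{OPT}^{MF}\ge(1-\epsilon)\,\mathrm{OPT}.$$
If $\gamma=1$, the first claim follows from $M\ge0$. Otherwise $\beta(b+\hat h)\ge(1-\gamma)\beta(b+h^\circ)+t_\delta$. Monotonicity in the field, Theorem 4 and Lemma 8 then give
$$M(b+\hat h)\ge(1-3\delta)(1-\gamma)\,M^{MF}(b+h^\circ),$$
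which proves the first claim. The second follows from Theorem 5 at the field $\beta(b+h^\circ)\ge\eta$. ∎

### B.5 Theorem 7

*Proof (Theorem 7).* Let $C_2$ be a large universal constant. Replacing $\eta$ by $\max\{\eta,C_2r\}$, we may assume that $C_2r\le\eta\le1$.

Take three layers $A$, $B$ and $D$, with
$$|A|=\lfloor1/\delta\rfloor,\qquad |B|=\lceil1/(\delta\eta)\rceil,\qquad |D|=|A|+|B|.$$
Every node of $B$ receives weight $\delta$ from every node of $A$, and every node of $D$ receives weight $\delta$ from every node of $B$. There are no other couplings, and $\theta\equiv\eta$. In the stationary chain, put
$$S=\delta\sum_{i\in A}\sigma_i,\qquad Y=\eta+\delta\sum_{j\in B}\sigma_j,\qquad \kappa=\delta|B|\in[1/\eta,\,2/\eta].$$
The spins in $A$ are independent with mean $\tanh\eta$. Hence $|S|\le1$, $\operatorname{Var}S\ge c\delta$ and $\|S-\mathbb ES\|_4\le Cr$.

A node of $D$ has exact magnetization $\mathbb E\tanh Y$ and MF magnetization $\tanh\ell$, where
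$$\ell=\eta+\kappa\tanh(\eta+\mathbb ES)\in[\tanh1,\,5].$$
Let $Z=Y-\ell$. By Theorem 3, $\mathbb EZ\le0$.

*Second moment.* For $i\in A$ and $j\in B$, stationarity of $\mathbb E\sigma_j$ and $\mathbb E\sigma_i\sigma_j$ gives
$$2\operatorname{Cov}(\sigma_j,\sigma_i)=\operatorname{Cov}\big(\tanh(\eta+S),\sigma_i\big).$$
Since $\tanh'\ge\operatorname{sech}^22$ on $[-1,2]$, summing over $i$ and $j$ yields
$$\operatorname{Cov}(Y,S)=\frac\kappa2\operatorname{Cov}\big(\tanh(\eta+S),S\big)\ge c\kappa\operatorname{Var}S.$$
By the Cauchy–Schwarz inequality, $\mathbb EZ^2\ge\operatorname{Var}Y\ge c\delta/\eta^2$.

*Fourth moment.* Let $S_j$ be the value of $S$ at the last update of $j\in B$. It has the same law as $S$. We have
$$Z=\delta\sum_{j\in B}\big(\sigma_j-\tanh(\eta+S_j)\big)+\delta\sum_{j\in B}\big(\tanh(\eta+S_j)-\tanh(\eta+\mathbb ES)\big).$$
Given the update sequence and the history of $A$, the terms of the first sum are independent, bounded and centered. Applying the triangle inequality to the second sum, we get
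$$\|Z\|_4\le C\delta\sqrt{|B|}+C\kappa r\le Cr/\eta.$$

Now $\tanh''\ell\le-c$ and $\tanh'''$ is bounded. Taylor's theorem gives
$$\mathbb E\tanh Y\le\tanh\ell-c\frac{\delta}{\eta^2}+C\Big(\frac\delta{\eta^2}\Big)^{3/2}\le\tanh\ell-\frac c2\cdot\frac\delta{\eta^2}$$
for $C_2$ large enough. Layer $D$ contains half of the nodes, and by Theorem 3 no other node exceeds its MF value. Thus $M^{MF}-M\ge cn\delta/\eta^2$. Since $M^{MF}\le n$, the first claim follows.

For the second claim, take $\eta=C_2r$. Then $\sum_i\langle\sigma_i\rangle_\eta\le(1-c_0)\sum_im_i^*(\eta)$ for a universal $c_0\in(0,1)$. If $0\le t\le c_0\eta/2$, Lemma 8 gives
$$\sum_i\langle\sigma_i\rangle_{\eta}\le\frac{1-c_0}{1-c_0/2}\sum_im_i^*(\eta-t)\le\Big(1-\frac{c_0}2\Big)\sum_im_i^*(\eta-t).$$
When $3\delta<c_0/2$, the conclusion of Theorem 4 therefore fails at the field $\eta-t$ with shift $t$. ∎
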